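\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{setting}{Setting}[section]
\theoremstyle{plain}
\newtheorem{theorem}[setting]{Theorem}
\newtheorem{proposition}[setting]{Proposition}
\newtheorem{lemma}[setting]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{The many-demes limit for nonlinear weak interactions\\ in the sparse regime: convergence and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $D$ weakly interacting diffusions on $[0,1]$ of which only a few start away from the trap $0$. Hutzenthaler and Pieper proved convergence to a forest of excursions when the coefficients are $C^3$, the drift is affine in the empirical measure, and the variance does not depend on it. We treat drifts that are merely Lipschitz in the state and the measure, and Lipschitz variances with a measure-dependent factor. We determine exactly when the limit exists and when its trees are independent. If the variance vanishes linearly at $0$, as it does in the earlier theorem, then the Wasserstein distance to the forest is $O(\log D/D)$. It is $O(1/D)$ under a mild mixed regularity condition. Both rates are optimal. We also treat doubly stochastic migration matrices.
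\end{abstract}

\tableofcontents

\section{Introduction}

Propagation of chaos describes how independence survives in a large system whose components interact only through their empirical distribution; see \cite{Sz}. Classically, a positive fraction of the components is of macroscopic size. A population that has just begun to invade a habitat looks different: it occupies a few demes and the remaining ones are empty. We study this \emph{sparse regime} for the $[0,1]^D$-valued system
\begin{equation}\label{eq:XD}
dX^D_t(i)=b_D\bigl(X^D_t(i),\nu_t\bigr)\,dt+\sqrt{a\bigl(X^D_t(i)\bigr)\,c_D\bigl(X^D_t(i),\nu_t\bigr)}\,dB_t(i),
\qquad \nu_t=\frac1D\sum_{j=1}^D\delta_{X^D_t(j)},
\end{equation}
where $B(1),\dots,B(D)$ are independent standard Brownian motions.

The expected picture is as follows. While the total mass is of order one, $\nu_t$ is close to $\delta_0$ and each deme evolves almost autonomously. An empty deme receives mass at rate $b_D(0,\nu_t)$, which is of order $1/D$. Together, the empty demes therefore start new excursions from $0$ at rate $Db_D(0,\nu_t)$.

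The resulting forest of excursions, or virgin island model, was constructed by Hutzenthaler \cite{H09}. Convergence to it was shown in \cite{H12} for linear migration and linear variance on $[0,\infty)$, and by Dawson and Greven \cite{DG} for Wright--Fisher diffusions with selection and rare mutation. The closest earlier result is Theorem~1.4 of Hutzenthaler and Pieper \cite{HP}. It proves convergence for
\begin{equation}\label{eq:HP}
b_D(y,\nu)=\int zf(z,y)\,\nu(dz)+h_D(y),\qquad c_D\equiv1,\qquad f,h_D,a\in C^3,
\end{equation}
and the authors describe this dependence on $\nu$ as a simplifying assumption. We know of no rate of convergence in the sparse regime. For rates for square-root diffusions in the classical regime, see \cite{CJZ}.

We remove the structure and the smoothness in \eqref{eq:HP} (Theorem~\ref{thm:conv}), prove rates (Theorem~\ref{thm:rate}), allow non-uniform migration (Theorem~\ref{thm:graph}), and show that the rates are optimal (Proposition~\ref{prop:opt}). In this generality the limit is still a forest of excursions, but its trees may be dependent. Convergence is proved on path space. The rates concern finite-dimensional distributions, uniformly in the number of time points; we do not prove a rate for the supremum norm in time.

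\subsection{Notation}

Let $\X$ be the Polish space of nonincreasing summable sequences in $[0,1]$ with the $\ell^1$-metric $d$. We identify any finite or summable family in $[0,1]$ with its decreasing rearrangement, padded with zeros. We write $x\oplus x'$ for the union of two families, $|x|=\sum_ix_i$, and $m_\kappa(x)=\sum_i(x_i\wedge\kappa)$. We have
\[
d(x,x')=\int_0^1\bigl|\#\{i:x_i>r\}-\#\{i:x'_i>r\}\bigr|\,dr .
\]
Hence $d(x\oplus z,x'\oplus z)=d(x,x')$, and $d(x,x')\le\sum_i|x_i-x'_i|$ for any labelling. A subset of $\X$ is relatively compact if and only if $|x|$ is bounded on it and $m_\kappa\to0$ uniformly on it as $\kappa\to0$.

Let $W$ be the $1$-Wasserstein distance between probability measures on $[0,1]$, and let $\bar\nu=W(\nu,\delta_0)$ be the mean of $\nu$. For $x,x'\in[0,1]^D$, the empirical measures are at distance $d(x,x')/D$.

We fix $L\ge1$ and a time horizon $T\in\N$. The letter $C$ denotes constants that depend only on $L$ and $T$.

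\subsection{Setting and forest of excursions}

The first setting describes an isolated deme.

\begin{setting}[Local coefficients]\label{set:local}
The functions $h,a\colon[0,1]\to\R$ are $L$-Lipschitz, $h(0)=0\ge h(1)$, $a(0)=a(1)=0$, $a>0$ on $(0,1)$, and $\int_0^{1/2}y/a(y)\,dy<\infty$.
\end{setting}

We assume this throughout. For the rates we also need
\begin{equation}\label{eq:N}
a(y)\ge y/L\qquad\text{for }y\in[0,1/2].\tag{N}
\end{equation}
Let $Y^y$ be the unique strong solution of $dY=h(Y)\,dt+\sqrt{a(Y)}\,dB$ with $Y_0=y$. Let $P_t$ be its semigroup, and put $\A=h\partial+\frac12a\partial^2$. For $x\in\X$, let $Y^x$ be a family of independent solutions started in the entries of $x$.

An excursion is a continuous path $\eta\colon\R\to[0,1]$ that is positive exactly on an interval $(0,\zeta(\eta))$, where $\zeta(\eta)\in(0,\infty]$. There is a $\sigma$-finite measure $Q$ on excursions such that
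\begin{equation}\label{eq:Q}
\lim_{y\downarrow0}y^{-1}\E\Psi(Y^y)=\int\Psi\,dQ
\end{equation}
for every bounded continuous path functional $\Psi$ that vanishes on all paths staying below some positive level; see \cite[Section~3]{PY} and \cite[Theorem~1]{H09}. These references normalize by the scale function, which here can be chosen with derivative $1$ at $0$. Their construction follows a conditioned diffusion up to a small level and $Y$ afterwards. It therefore imposes no condition at the boundary $1$, and it is used on $[0,1]$ in \cite{H12,HP}.

A \emph{colonization rate} is an $L$-Lipschitz function $\Lambda\colon\X\to[0,\infty)$ with $\Lambda(0)\le L$. Let $N$ be a Poisson point process, independent of $Y^x$, whose points $(s,z,\eta)$ have $s,z>0$ and intensity $ds\,dz\,Q(d\eta)$. Use the filtration generated at time $t$ by all of $Y^x$ and the points with $s\le t$. For a predictable process $\lambda\ge0$ put
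\[
Z_t[\lambda]=Y^x_t\oplus\bigl(\eta_{t-s}:(s,z,\eta)\in N,\ z\le\lambda_s\bigr).
\]
The \emph{forest of excursions} with rate $\Lambda$ started in $x$ is $Z=Z[\lambda]$, where $\lambda_t=\Lambda(Z_t[\lambda])$. It is well defined by Lemma~\ref{l:forest}. This type of equation is due to Dawson and Li \cite{DL} for Feller's branching diffusion; its extension to general $Q$ was suggested in \cite{H09}.

\begin{setting}[Interaction]\label{set:mf}
For every $D\ge2$, the function $c_D$ is measurable with values in $[1/L,L]$, and for all $y,y',\nu,\nu'$,
\begin{gather*}
|b_D(y,\nu)-b_D(y',\nu')|\le L\bigl(|y-y'|+W(\nu,\nu')\bigr),\qquad |c_D(y,\nu)-1|\le L\bar\nu,\\
b_D(0,\nu)\ge0,\qquad Db_D(0,\delta_0)\le L,\qquad |b_D(y,\delta_0)-b_D(0,\delta_0)-h(y)|\le\alpha_Dy,
\end{gather*}
where $\alpha_D\in[0,2L]$ and $\alpha_D\to0$. The process $X^D$ is any $[0,1]^D$-valued weak solution of \eqref{eq:XD}. Define the colonization rate
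\[
\Lambda_D(x)=D\,b_D\Bigl(0,\frac1D\sum_{i\le D}\delta_{x_i}\Bigr),\qquad x\in\X .
\]
\end{setting}

Solutions exist if, for example, $c_D$ is continuous and $b_D(1,\cdot)\le0$. Uniqueness is not needed.

\subsection{Main results}

The first theorem characterizes the existence of a limit and the propagation of independence.

\begin{theorem}[Convergence]\label{thm:conv}
Assume Setting~\ref{set:mf}.
\begin{enumerate}
\item[(i)] Suppose that $\Lambda_D\to\Lambda$ pointwise and $X_0^D\Rightarrow X_0$ in $\X$. Then the forest $Z$ with rate $\Lambda$ started in $X_0$ has a continuous version, and $X^D\Rightarrow Z$ in $C([0,\infty),\X)$.
\item[(ii)] Conversely, suppose that for every $x$ with finitely many nonzero entries and every $t$, the variables $X^D_t$ started in $x$ converge in distribution. Then $\Lambda_D$ converges pointwise.
\item[(iii)] Let $\Lambda(0)=0$. The following are equivalent: for all $x,x'$, the forest started in $x\oplus x'$ is distributed as the union of independent forests started in $x$ and $x'$; and $\Lambda(x)=\sum_i\beta(x_i)$ for some function $\beta$.
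\end{enumerate}
\end{theorem}

For $\X$-valued processes define
\[
\dist_T(X,Z)=\sup\bigl|\E\Phi(X_{t_1},\dots,X_{t_n})-\E\Phi(Z_{t_1},\dots,Z_{t_n})\bigr|.
\]
The supremum is over all $n$, all $t_j\in[0,T]$, all probability vectors $(\rho_j)$, and all $\Phi$ with $|\Phi(z)-\Phi(z')|\le\sum_j\rho_jd(z_j,z_j')$. In particular, $\dist_T$ dominates the $1$-Wasserstein distance between the laws of $X_t$ and $Z_t$ for each $t\le T$. Put
\[
\Gamma_D(y,\nu)=b_D(y,\nu)-b_D(y,\delta_0)-b_D(0,\nu)+b_D(0,\delta_0).
\]

\begin{theorem}[Rate of convergence]\label{thm:rate}
Assume Setting~\ref{set:mf} and \eqref{eq:N}. Let $X^D$ and the forest $Z$ with a colonization rate $\Lambda$ both start in $x\in[0,1]^D$. Then
\begin{equation}\label{eq:rate}
\dist_T(X^D,Z)\le C(1+|x|)^2\Bigl(\frac{\log D}{D}+\alpha_D+\sup_{z\in[0,1]^D}\frac{|\Lambda_D(z)-\Lambda(z)|}{(1+|z|)^2}\Bigr).
\end{equation}
If $|\Gamma_D(y,\nu)|\le L\sqrt y\,\bar\nu$ for all $y,\nu$, then $\log D/D$ can be replaced by $1/D$.
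\end{theorem}

The choice $\Lambda=\Lambda_D$ removes the supremum. Note also that $|x|^2/D$ is negligible compared with the mass $|x|$ in the whole range $|x|=o(D)$.

\begin{theorem}[Migration matrices]\label{thm:graph}
Let $\beta\ge0$ be $L$-Lipschitz with $\beta(0)=0$, and put $\Lambda(x)=\sum_i\beta(x_i)$. Let $c_D$ be as in Setting~\ref{set:mf}, and let $b_D$ be measurable with
\[
\Bigl|b_D(y,\nu)-h(y)-\int\beta\,d\nu\Bigr|\le L\bar\nu(\sqrt y+\bar\nu).
\]
Let $m^D$ be a doubly stochastic $D\times D$ matrix with largest entry $\eps_D$. Let $X^D$ solve \eqref{eq:XD} with $\nu_t$ replaced by $\sum_jm^D_{ij}\delta_{X^D_t(j)}$ in the $i$-th equation. If $\eps_D\to0$ and $X_0^D\Rightarrow X_0$, then the conclusion of Theorem~\ref{thm:conv}(i) holds. Under \eqref{eq:N}, if $X^D$ and $Z$ both start in $x\in[0,1]^D$, then $\dist_T(X^D,Z)\le C\eps_D(1+|x|)^2$.
\end{theorem}

\begin{proposition}[Optimality]\label{prop:opt}
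Let $a(y)=y(1-y)$, $h(y)=-y$, $c_D\equiv1$ and $\Lambda(x)=|x|$.
\begin{enumerate}
\item[(i)] Let $b_D(y,\nu)=\bar\nu-y$. For uniform migration, $\dist_1(X^D,Z)\ge|x|^2/(4D)$ for all $x\in[0,1]^D$. For a doubly stochastic $m^D$ and $x=e_j$, the $j$-th unit vector, $\dist_1(X^D,Z)\ge e^{-3}\sum_i(m^D_{ij})^2$. Moreover, $X^D\Rightarrow Z$ for every sequence of such unit vectors only if $\eps_D\to0$.
\item[(ii)] Let $b_D(y,\nu)=\bar\nu-y+(1-y)(y\wedge\bar\nu)$, with uniform migration and $x=e_1$. Then $\liminf_{D\to\infty}\frac{D}{\log D}\dist_1(X^D,Z)>0$.
\end{enumerate}
\end{proposition}

In both examples with uniform migration, the last two terms in \eqref{eq:rate} vanish. Thus both rates in Theorem~\ref{thm:rate} are attained. For simple random walk on any $k$-regular graph, the upper and lower bounds are both of order $1/k$.

The variance cannot be an arbitrary jointly Lipschitz function of $(y,\nu)$. Take the drift $\bar\nu-y$, the variance $(y-\bar\nu)^+(1-y)$, and $X_0^D=e_1$. By Doob's inequality, the martingale $|X^D|$ stays in $[1/2,2]$ up to time $1/8$ with probability at least $1/2$. On this event the demes $i\ge2$ stay below $\bar\nu_t$ and feel no noise, so $X^D_{1/8}(i)\in[1/(32D),1/(4D)]$. Hence $(X^D_{1/8})_D$ is not tight in $\X$.

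\subsection{Main ideas and structure of the proofs}

We evaluate the value function $u$ of the forest along the finite system. Using the backward equation of the limit in this way is a standard route to weak propagation of chaos \cite{MMW,CST}. In \cite{HP} it is applied to an auxiliary loop-free system, which we do not need.

In the finite system, mass that arrives on deme $i$ changes $u$ at rate $\partial_iu$. In the forest, it founds a new deme and changes $u$ at a rate $\partial_0u$. The key estimate is
\[
|\partial_iu-\partial_0u|+a(x_i)|\partial_i^2u|\lesssim\sqrt{x_i/(t-s)}
\]
for a Lipschitz observable at time $t$ and the value function at time $s$. The regularity comes from the noise and not from the coefficients. Since $\E\sum_i\sqrt{X_s(i)}\lesssim s^{-1/2}$, the resulting error is integrable in time. Section~\ref{sec:prelim} contains the moment and smoothing estimates, and Section~\ref{sec:comp} contains the comparison.

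\subsection{Application: Affine and non-affine colonization}

Consider the hypotheses of \cite[Theorem~1.4]{HP}, with coefficients \eqref{eq:HP}. They include $\int_{0+}y/a(y)\,dy<\infty$ and $a\in C^3$, which force $a'(0)>0$. So \eqref{eq:N} holds for large $L$. The functions $h_D$ are bounded in $C^2$ and converge to $h$, so $\alpha_D=\|h_D'-h'\|_\infty\to0$. Moreover $|\Gamma_D(y,\nu)|\le Ly\bar\nu$, and $\Lambda_D(x)\to\mu+\sum_ix_if(x_i,0)$ with $\mu=\lim_DDh_D(0)$.

Lemma~\ref{l:forest}(iii) identifies our forest with the one in \cite{HP}. The map $x\mapsto\sum_ix_i\delta_{x_i}$ is continuous from $\X$ into the finite measures. Hence Theorem~\ref{thm:conv} contains their theorem, and Theorem~\ref{thm:rate} adds the bound
\[
C(1+|x|)^2\bigl(D^{-1}+\|h_D'-h'\|_\infty+|Dh_D(0)-\mu|\bigr).
\]
For the model of altruistic defense traits in \cite[Subsection~1.5]{HP} without mutation, the rate is thus $1/D$. It is $1/k$ on any $k$-regular graph.

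For a non-affine example, take $a(y)=y(1-y)$, $c_D(y,\nu)=1+\bar\nu$ and
\[
b_D(y,\nu)=(1-y)\max\Bigl\{\int z\,\nu(dz),\ 2\int z^2\,\nu(dz)\Bigr\}-y .
\]
The system converges at rate $1/D$ to the forest with $\Lambda(x)=\max\{|x|,2\sum_ix_i^2\}$. This rate is not additive, so independence does not propagate. With $a(y)=y^{3/2}(1-y)$, Theorem~\ref{thm:conv} still gives convergence.

\section{Estimates for the demes and the forest}\label{sec:prelim}

\subsection{Moment estimates}

For $t\le T$ and solutions driven by the same Brownian motion, we have
\begin{equation}\label{eq:basic}
\begin{gathered}
\E|Y^y_t-Y^z_t|\le e^{Lt}|y-z|,\qquad e^{-Lt}y\le\E Y^y_t\le e^{Lt}y,\qquad \E[Y_t^y\wedge\kappa]\le C(y\wedge\kappa),\\
\E|Y^y_t-y|\le C\min\bigl\{\sqrt{ty},\ t+\sqrt{ta(y)}\bigr\}.
\end{gathered}
\end{equation}
The first bound is the Yamada--Watanabe estimate \cite{YW}. The next two follow from Gronwall's and Jensen's inequalities. The last follows from It\^o's isometry with $a(z)\le Lz$ and $a(z)\le a(y)+L|z-y|$.

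All our systems fit into the following setting, after enlarging $L$.

\begin{setting}[Perturbed independent demes]\label{set:pert}
The $[0,1]^D$-valued process $X$ starts in $x$ and satisfies, on some stochastic basis with filtration $(\mathcal F_t)$,
\[
dX_t(i)=\bigl(h(X_t(i))+\theta_t(i)\bigr)dt+\sqrt{a(X_t(i))(1+\gamma_t(i))}\,dB_t(i).
\]
Here $\theta,\gamma$ are progressively measurable, $1/L\le1+\gamma_t(i)\le L$, and $p_t(i)=|\theta_t(i)|+|\gamma_t(i)|$ satisfies
\[
\sum_ip_t(i)\le L(1+|X_t|),\qquad\max_ip_t(i)\le\eps(1+|X_t|).
\]
\end{setting}

Doob's and Gronwall's inequalities give
\begin{equation}\label{eq:second}
\E\sup_{t\le T}(1+|X_t|)^2\le C(1+|x|)^2.
\end{equation}
The next lemma shows that small demes carry little mass. Put $\varpi(\kappa)=\kappa+\int_0^{1/2}(y\wedge\kappa)/a(y)\,dy$, which tends to $0$ as $\kappa\to0$.

\begin{lemma}[Small demes]\label{l:dust}
In Setting~\ref{set:pert}, for $\kappa>0$, $y\in[0,1]$ and $0<t\le T$,
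\[
\E\sup_{s\le T}m_\kappa(X_s)\le C\bigl(m_\kappa(x)+(1+|x|)\sqrt{\varpi(\kappa)}\bigr),\qquad\E[Y^y_t\wedge\kappa]\le C\varpi(\kappa)\,y/t .
\]
\end{lemma}

\begin{proof}
For $\iota>0$ define $g$ by $g(0)=g'(1)=0$ and $g''(y)=-(y\wedge\kappa)(1-2y)^+/(a(y)+\iota)$. Then $0\le g'\le\varpi(\kappa)$. Apply It\^o's formula to $\sum_ig(X_s(i))\ge0$, let $\iota\to0$, and use $y\wedge\kappa\le2(y\wedge\kappa)(1-2y)^++4\kappa y$. This gives
\[
\E\int_0^Tm_\kappa(X_s)\,ds\le C\varpi(\kappa)(1+|x|),\qquad\E\int_0^T(Y^y_s\wedge\kappa)\,ds\le C\varpi(\kappa)y .
\]
The Markov property and \eqref{eq:basic} give $\E[Y_t^y\wedge\kappa]\le C\E[Y_s^y\wedge\kappa]$ for $s\le t$. This proves the second claim.

For the first claim we may assume $\varpi(\kappa)\le1$. The process $G_s=\sum_i\kappa(1-e^{-X_s(i)/\kappa})$ lies between $m_\kappa(X_s)/2$ and $m_\kappa(X_s)$. Its drift is at most $C(1+|X_s|)$, and its martingale part $M$ has $d\langle M\rangle_s\le CG_s\,ds$. For $r>0$ and $t\le T$, the interval $[(t-r)^+,t]$ contains an $s$ with $G_s\le G_0+r^{-1}\int_0^TG$. Hence
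\[
\sup_{t\le T}G_t\le G_0+r^{-1}\int_0^TG_s\,ds+Cr\sup_{s\le T}(1+|X_s|)+2\sup_{s\le T}|M_s| .
\]
Take expectations with $r=\sqrt{\varpi(\kappa)}$.
\end{proof}

Under \eqref{eq:N} there are sharper bounds.

\begin{lemma}[Fractional moments]\label{l:frac}
Assume Setting~\ref{set:pert} and \eqref{eq:N}. For $0<t\le T$ and $\xi>0$, we have $\Prob(Y^y_t>0)\le Cy/t$ and
\begin{align}
\E\Bigl[(1+|X_t|)\sum_i\bigl(1-e^{-\xi X_t(i)}\bigr)\Bigr]&\le C(1+|x|)^2\bigl(\xi\wedge t^{-1}+\log(1+\xi t)\bigr),\label{eq:lap}\\
\E\Bigl[(1+|X_t|)\sum_i\sqrt{X_t(i)}\Bigr]&\le C(1+|x|)^2\,t^{-1/2}.\label{eq:sqrt}
\end{align}
\end{lemma}

\begin{proof}
Let $w_s=(\xi^{-1}+(t-s)/(2L^2))^{-1}$ and $g_s(y)=1-e^{-w_sy}$. At $y=X_s(i)$, the drift of $g_s(X_s(i))$ is
\[
e^{-w_sy}\Bigl[\frac{w_s^2}{2}\Bigl(\frac{y}{L^2}-a(y)(1+\gamma_s(i))\Bigr)+w_s\bigl(h(y)+\theta_s(i)\bigr)\Bigr]\le Cg_s(y)+w_s|\theta_s(i)| .
\]
Indeed, the first inner bracket is nonpositive for $y\le1/2$. For $y>1/2$ we use $z^2e^{-z}\le2(1-e^{-z})$, and for the term with $h$ we use $ze^{-z}\le1-e^{-z}$. For a single deme with $\theta=\gamma=0$, this gives $\E[1-e^{-\xi Y^y_t}]\le Cw_0y\le Cy/t$. Letting $\xi\to\infty$ proves the first claim.

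Put $G_s=\sum_ig_s(X_s(i))$ and $H_s=1+|X_s|$. Since $yg_s'(y)\le g_s(y)$, we have $d\langle G,H\rangle_s\le CG_s\,ds$. So the drift of $GH$ is at most $CG_sH_s+Lw_sH_s^2$. Gronwall's inequality and \eqref{eq:second} yield
\[
\E[G_tH_t]\le C(1+|x|)^2\Bigl(w_0+\int_0^tw_s\,ds\Bigr),
\]
which implies \eqref{eq:lap}. Integrating \eqref{eq:lap} against $\xi^{-3/2}d\xi$ gives \eqref{eq:sqrt}.
\end{proof}

\subsection{The excursion measure and the forest}

Let $\rho$ be a finite measure with finite support in $(0,T]$. Call a path functional $\Psi$ \emph{$\rho$-Lipschitz} if $|\Psi(\chi)-\Psi(\chi')|\le\int|\chi_t-\chi'_t|\,\rho(dt)$ for all paths $\chi,\chi'$.

\begin{lemma}[Excursion measure]\label{l:Q}
The limit \eqref{eq:Q} holds for every $\rho$-Lipschitz $\Psi$ with $\Psi(0)=0$. Under $Q$, the process $(\eta_t)_{t>0}$ is Markov with semigroup $P_t$ and is continuous in $L^1(Q)$. Moreover $e^{-Lt}\le\int\eta_t\,dQ\le e^{Lt}$. Under \eqref{eq:N}, $Q(\zeta>t)\le C/t$ for $t\le T$.
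\end{lemma}

\begin{proof}
Equation \eqref{eq:Q} applies to $\Psi((\chi-\kappa)^+)$. Taking $\Psi(\chi)=\chi_t$, monotone convergence gives $\int\eta_t\,dQ\le e^{Lt}$. By Lemma~\ref{l:dust}, the truncation changes $y^{-1}\E\Psi(Y^y)$ by at most $C\varpi(\kappa)\int t^{-1}\rho(dt)$. Letting $\kappa\to0$ proves the first claim.

Now apply the first claim to products of Lipschitz functions of the coordinates, to $\chi_t$, and to $1\wedge n\chi_t$. With \eqref{eq:basic} and Lemma~\ref{l:frac}, this gives the Markov property and the remaining bounds. The Markov property and \eqref{eq:basic} show that $\int\eta_t\,dQ$ is continuous in $t>0$. Scheff\'e's lemma then gives continuity in $L^1(Q)$.
\end{proof}

For a mesh $\Delta>0$, write $\lfloor s\rfloor=\Delta\lfloor s/\Delta\rfloor$. The \emph{frozen forest} $Z^\Delta=Z[\lambda]$ is defined recursively by $\lambda_s=\Lambda(Z^\Delta_{k\Delta})$ for $s\in(k\Delta,(k+1)\Delta]$. Let $\Pi^\lambda_r$, for a number $\lambda\ge0$, be a Poisson point process on $(0,1]$ with intensity $\lambda\int_0^rQ(\eta_s\in\cdot)\,ds$, independent of everything else. By the Markov property of $Y$ and $Q$, the sequence $(Z^\Delta_{k\Delta})_k$ is a Markov chain that moves from $x$ to $Y^x_\Delta\oplus\Pi_\Delta^{\Lambda(x)}$.

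\begin{lemma}[The forest]\label{l:forest}
Let $\Lambda$ be a colonization rate and $x\in\X$.
\begin{enumerate}
\item[(i)] Up to null sets, there is a unique predictable $\lambda$ with $\E\int_0^T\lambda_s\,ds<\infty$ for all $T$ and $\lambda_t=\Lambda(Z_t[\lambda])$. The forest is continuous in $L^1$, and $\sup_{t\le T}\E\,d(Z^\Delta_t,Z_t)\to0$ as $\Delta\to0$.
\item[(ii)] $\frac{d}{dt}\E|Z_t|\big|_{t=0}=\sum_ih(x_i)+\Lambda(x)$.
\item[(iii)] Let $\Lambda(x)=\mu+\sum_i\beta(x_i)$ with $\beta\ge0=\beta(0)$. Then $Z$ has the following description by generations. Generation $0$ consists of $Y^x$ and a Poisson process of excursions with intensity $\mu\,dt\,Q(d\eta)$. Independently, each deme with path $(\chi_t)$ founds demes of the next generation with intensity $\beta(\chi_t)\,dt\,Q(d\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $Z[\lambda]$ is predictable because $\eta_0=0$; we set it to $0$ where it is not summable. The compensation formula and Lemma~\ref{l:Q} give
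\begin{equation}\label{eq:key}
\E\,d\bigl(Z_t[\lambda],Z_t[\lambda']\bigr)\le e^{LT}\int_0^t\E|\lambda_s-\lambda'_s|\,ds,\qquad t\le T.
\end{equation}
Hence $\lambda\mapsto\Lambda(Z[\lambda])$ is a contraction for the norm $\E\int_0^Te^{-Mt}|\lambda_t|\,dt$ if $M$ is large. Gronwall's inequality gives $\E|Z_t|\le C(1+|x|)$. Next,
\[
\E\,d(Z_t,Z_{t'})\le\sum_i\E|Y^{x_i}_t-Y^{x_i}_{t'}|+\int_0^T\E\lambda_s\int|\eta_{t-s}-\eta_{t'-s}|\,dQ\,ds,
\]
which tends to $0$ as $t'\to t$ by dominated convergence. By \eqref{eq:key} and Gronwall's inequality,
\[
\E\,d(Z_t^\Delta,Z_t)\le C\int_0^T\E\,d(Z_s,Z_{\lfloor s\rfloor})\,ds\to0 .
\]
This proves (i). Claim (ii) follows from (i), Lemma~\ref{l:Q} and
\begin{equation}\label{eq:mean}
\E|Z_t|=\sum_i\E Y_t^{x_i}+\int_0^t\E\Lambda(Z_s)\int\eta_{t-s}\,dQ\,ds .
\end{equation}

For (iii), the iterates $\lambda^0=\mu$ and $\lambda^{n+1}=\Lambda(Z[\lambda^n])$ increase to $\lambda$. Let generation $0$ consist of $Y^x$ and the points with $z\le\mu$. Let generation $n+1$ consist of the points with $\lambda^n_s<z\le\lambda^{n+1}_s$. Then $\lambda^{n+1}_t-\lambda^n_t$ is the sum of $\beta$ over the demes of generation $n$ at time $t$. In particular, $\lambda^{n+1}$ is determined by generations $0,\dots,n$. By induction and independence on disjoint sets, given these generations, $N$ is still a Poisson process on $\{z>\lambda^n_s\}$. This is the stated description.
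\end{proof}

\subsection{Smoothing of path functionals}

We use two facts from \cite[Chapter~3]{Fr} about a uniformly parabolic equation with Lipschitz coefficients on a cylinder. First, the Dirichlet problem with continuous data has a classical solution. Second, on a smaller cylinder, which may share the top, the first time derivative and the first two space derivatives of a solution $w$ are bounded by a constant times $\sup|w|$. The constant depends only on the cylinders, the ellipticity, and the Lipschitz norms of the coefficients (interior Schauder estimate).

The first fact and It\^o's formula show that, for continuous $g$ on $[0,1]^D$, the function $P_t^{\otimes D}g(x)$ is a classical solution of $\partial_tw=\sum_i\A_iw$ on $(0,\infty)\times(0,1)^D$. Here $\A_i$ acts on $x_i$.

The following lemma is the source of the rate.

\begin{lemma}[Smoothing]\label{l:smooth}
Assume \eqref{eq:N}. Let $\Psi$ be $\rho$-Lipschitz, $v(y)=\E\Psi(Y^y)$ and $K=\int t^{-1/2}\rho(dt)$. Then $v\in C^1([0,1))\cap C^2((0,1))$, and
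\[
a(y)|v''(y)|+|v'(y)-v'(0)|\le CK\sqrt y,\qquad y\in(0,1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an interior estimate.} Let $g$ be continuous, $w(s,z)=P_sg(z)$, $y\in(0,1)$ and $t\in(0,T]$. Put
\[
\tau=\min\{t/2,\ a(y)/(4L^2)\},\qquad r=\sqrt{a(y)\tau}\le a(y)/(2L)\le y/2 .
\]
On $[y-r,y+r]$ we have $a/a(y)\in[1/2,3/2]$. The function $w(t+\tau s,y+rz)$ solves, on $(-1,0]\times(-1,1)$, the equation with diffusion coefficient $a(y+rz)/(2a(y))$ and drift $rh(y+rz)/a(y)$. Its ellipticity and Lipschitz norms have universal bounds. Hence, for every constant $c$,
\begin{equation}\label{eq:S}
|\A P_tg(y)|=|\partial_tw(t,y)|\le\frac C\tau\sup\bigl\{|w(s,z)-c|:t-\tau\le s\le t,\ |z-y|\le r\bigr\}.
\end{equation}
If $g$ is $1$-Lipschitz, \eqref{eq:basic} bounds the supremum with $c=w(t,y)$ by $Cr$. Thus
\begin{equation}\label{eq:S1}
|\A P_tg(y)|\le C\bigl(1+\sqrt{a(y)/t}\bigr).
\end{equation}

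\emph{Step 2: decay at the trap.} Suppose instead that $|g(z)|\le\sqrt z$ for all $z$. We claim that
\begin{equation}\label{eq:S2}
|\A P_tg(y)|\le C\sqrt y/t\qquad\text{if }y\le1/2\text{ or }t\le a(y)/(2L^2).
\end{equation}
By the Cauchy--Schwarz inequality and Lemma~\ref{l:frac}, $|w(s,z)|\le C\min\{\sqrt z,z/\sqrt s\}$. If $t\le a(y)/(2L^2)$, then $\tau=t/2$ and \eqref{eq:S} gives the claim. For $z\le1/2$, \eqref{eq:S} and \eqref{eq:N} give
\[
|\partial_sw(s,z)|\le C\bigl(\sqrt z/s+s^{-1/2}\one_{z>0}\bigr).
\]
Let $y\le1/2$, $0<\iota<t/4$ and $J(s,z)=(w(s,z)-w(s-\iota,z))/\iota$. Then $J(t-s,Y^y_s)$ is a bounded martingale for $s\le t/2$. Let $S$ be the minimum of $t/2$ and the hitting time of $1/2$. We have $\E Y^y_S\le Cy$, and
\[
\Prob(Y^y_S>0)\le\Prob(Y^y_{t/2}>0)+\Prob(Y_S^y=1/2)\le Cy/t .
\]
Optional stopping gives $|J(t,y)|\le C(\sqrt y/t+t^{-1/2}(1\wedge y/t))\le C\sqrt y/t$. Letting $\iota\to0$ proves \eqref{eq:S2}.

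\emph{Step 3: a dyadic decomposition in time.} Let $t_n=2^{-n}T$, and write $\|\rho\|\le CK$ for the mass of $\rho$. By the Markov property,
\[
\E\Psi(Y^y_{\cdot\vee t_n})=P_{t_n}G_n(y),\qquad\text{where }G_n(z)=\E\Psi\bigl(Y^z_{(\cdot-t_n)^+}\bigr).
\]
Each $G_n$ is $C\|\rho\|$-Lipschitz, and $P_{t_n}G_n=v$ for large $n$. So for every $l\ge0$,
\[
v=P_{t_l}G_l+\sum_{n\ge l}P_{t_{n+1}}g_n,\qquad g_n=G_{n+1}-P_{t_{n+1}}G_n,
\]
and the sum is finite. In particular, $v\in C^2((0,1))$.

The number $g_n(z)$ is the expected difference of $\Psi$ at the paths $t\mapsto Y^z_{(t-t_{n+1})^+}$ and $t\mapsto Y^z_{t_{n+1}+(t-t_n)^+}$. These paths agree for $t\ge t_n$. By \eqref{eq:basic}, therefore, $|g_n(z)|\le C\rho((0,t_n))\sqrt{t_nz}$. Note that $\sum_n\rho((0,t_n))\,t_n^{-1/2}\le CK$.

For $y\le1/2$, take $l=0$ and apply \eqref{eq:S2} to $G_0-G_0(0)$ and to all $g_n$. For $y>1/2$, take the least $l\ge0$ with $t_{l+1}\le a(y)/(2L^2)$. Then $a(y)/t_l\le C$, and we apply \eqref{eq:S1} to $G_l$ and \eqref{eq:S2} to the $g_n$ with $n\ge l$. In both cases $|\A v(y)|\le CK\sqrt y$.

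Since $|v'|\le CK$ and $|h(y)|\le Ly$, we obtain $a(y)|v''(y)|\le CK\sqrt y$. By \eqref{eq:N}, $|v''(y)|\le CKy^{-1/2}$ on $(0,1/2]$. Integration gives the bound on $v'(y)-v'(0)$ there. For $y>1/2$ that bound follows from $|v'|\le CK$.
\end{proof}

\section{Convergence to a forest of excursions}\label{sec:comp}

\subsection{Comparison over one time step}

Fix a time interval $[t,t+\Delta]\subseteq[0,T]$, a number $\lambda\ge0$ and a Lipschitz function $F\colon\X\to\R$. With $r=t+\Delta-s$, put
\begin{equation}\label{eq:u}
\begin{aligned}
u(s,x)&=\E F(Y^x_r\oplus\Pi^\lambda_r),\\
\partial_0u(s,x)&=\int\E\bigl[F(Y^x_r\oplus\Pi^\lambda_r\oplus\eta_r)-F(Y^x_r\oplus\Pi^\lambda_r)\bigr]\,Q(d\eta).
\end{aligned}
\end{equation}
By Lemma~\ref{l:Q}, $\partial_0u(s,x)$ is the derivative of $y\mapsto u(s,x\oplus y)$ at $y=0$ when $r>0$.

The function $F_r(x)=\E F(x\oplus\Pi^\lambda_r)$ satisfies
\[
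\partial_rF_r(x)=\lambda\int\E\bigl[F(x\oplus\Pi^\lambda_r\oplus\eta_r)-F(x\oplus\Pi^\lambda_r)\bigr]\,Q(d\eta).
\]
If $F$ ignores the entries below some level, only a finite intensity is involved and this is the elementary formula for adding one Poisson point. The general case follows by applying its integrated form to $F((\cdot-\kappa)^+)$ and letting $\kappa\to0$. By Lemma~\ref{l:Q}, the right-hand side is jointly continuous in $r>0$ and $x$. Since $u=P_r^{\otimes D}F_r$ on $[0,1]^D$, the parabolic facts above show that $u$ is $C^{1,2}$ on $[t,t+\Delta)\times(0,1)^D$ and satisfies there
\begin{equation}\label{eq:back}
\partial_su+\sum_{i=1}^D\A_iu+\lambda\,\partial_0u=0 .
\end{equation}

The next lemma turns this equation into an error bound. It needs no differentiability of $u$ at the boundary of the cube.

\begin{lemma}[One step]\label{l:step}
Assume Setting~\ref{set:pert}, and let $F$ be $1$-Lipschitz. Suppose that
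\begin{equation}\label{eq:omega}
|\partial_iu-\partial_0u|(s,z)+a(z_i)|\partial_i^2u(s,z)|\le\omega(s,z_i),\qquad z\in(0,1)^D,\ 1\le i\le D,
\end{equation}
where $\omega\ge0$ is measurable, $\omega(s,1)\ge1$, and $\sup_y\omega(s,y)$ is integrable in $s$. Then
\[
\bigl|\E[F(X_{t+\Delta})\mid\mathcal F_t]-u(t,X_t)\bigr|\le C\,\E\Bigl[\int_t^{t+\Delta}\sum_ip_s(i)\,\omega(s,X_s(i))+\Bigl|\sum_i\theta_s(i)-\lambda\Bigr|\,ds\Bigm|\mathcal F_t\Bigr].
\]
\end{lemma}

\begin{proof}
All expectations are conditional on $\mathcal F_t$, and $D$ is fixed. Note that $|\partial_iu|$ and $|\partial_0u|$ are at most $C$.

We have $d\langle X(i)\rangle_s\le C\min\{X_s(i),1-X_s(i)\}\,ds$. By the occupation times formula, the local times of $X(i)$ and $1-X(i)$ at $0$ vanish. Tanaka's formula then gives, almost everywhere,
\begin{equation}\label{eq:bdry}
h(X_s(i))+\theta_s(i)=0\qquad\text{on }\{X_s(i)\in\{0,1\}\};
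\end{equation}
see \cite[Section~VI.1]{RY}.

We truncate $X$ at random levels, chosen in the spirit of \cite{YW}. Let $n\ge3$. Since $1/a$ is not integrable at $0$ or at $1$, there are nonnegative $\psi_-\in C^1_c((0,1/n))$ and $\psi_+\in C_c^1((1-1/n,1))$ with $\int\psi_\pm/a=1$ and $\int|\psi_\pm'|\le1/n$. Let $q_i^\pm$ have density $\psi_\pm/a$, independently of each other and of everything else. For $v\in C^2((0,1))$ with $|v'|\le C$, integration by parts gives
\begin{equation}\label{eq:avg}
|\E\A v(q_i^-)|\le C/n,\qquad|\E\A v(q_i^+)|\le C(|h(1)|+1/n).
\end{equation}

Put $\tilde X(i)=(X(i)\vee q_i^-)\wedge q_i^+$ and $I_s=\{i:q_i^-<X_s(i)\le q_i^+\}$. By Tanaka's formula, $d\tilde X_s(i)$ equals $\one_{i\in I_s}dX_s(i)$ plus local time terms at the levels $q_i^\pm$. The same formula bounds the expectations of these local times by
\[
\frac2n+2\,\E\int_t^{t+\Delta}\one_{X_s(i)\notin[1/n,1-1/n]}\,|h(X_s(i))+\theta_s(i)|\,ds .
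\]
By \eqref{eq:bdry}, this tends to $0$ as $n\to\infty$.

Apply It\^o's formula to $u(s,\tilde X_s)$ and use \eqref{eq:back}. Apart from a martingale and the local time terms, we obtain the drift
\[
\Bigl(\sum_i\theta_s(i)-\lambda\Bigr)\partial_0u+\sum_{i\in I_s}\Bigl[\theta_s(i)(\partial_iu-\partial_0u)+\tfrac12\gamma_s(i)\,a(X_s(i))\,\partial_i^2u\Bigr]-\sum_{i\notin I_s}\bigl[\A_iu+\theta_s(i)\partial_0u\bigr],
\]
with all derivatives evaluated at $(s,\tilde X_s)$. The first two terms are bounded as claimed.

In the last sum, the contribution of $\{X_s(i)\in(0,1)\}$ vanishes as $n\to\infty$ by dominated convergence. On $\{X_s(i)\in\{0,1\}\}$ we have $\tilde X_s(i)=q_i^\mp$, and we average over this level first. By \eqref{eq:bdry} and \eqref{eq:avg}, the result is at most $C|\theta_s(i)|\one_{X_s(i)=1}+C/n$ in absolute value. This is covered by the claimed bound because $\omega(s,1)\ge1$. Finally, $u$ is continuous up to time $t+\Delta$, and $\tilde X\to X$ uniformly as $n\to\infty$.
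\end{proof}

\subsection{Comparison with the forest}

Fix a colonization rate $\Lambda$ and a test function $\Phi$ as in the definition of $\dist_T$, with dyadic times. For a small dyadic mesh $\Delta=T/n$, we regard $\Phi$ as a function of the states at the times $j\Delta$, $0\le j\le n$, with weights $\rho_j$. Let $V_k(z_0,\dots,z_k)$ be the expectation of $\Phi$ when the first $k+1$ states are $z_0,\dots,z_k$ and the later ones are those of the frozen forest started in $z_k$.

Let $F_k=V_{k+1}(X_0,\dots,X_{k\Delta},\cdot)$. Let $u_k$ be given by \eqref{eq:u} with $t=k\Delta$, $F=F_k$ and $\lambda=\Lambda(X_{k\Delta})$. By the Markov property of the frozen forest,
\begin{equation}\label{eq:tele}
\E\Phi(X)-V_0(x)=\sum_{k=0}^{n-1}\E\bigl[F_k(X_{(k+1)\Delta})-u_k(k\Delta,X_{k\Delta})\bigr].
\end{equation}
Moreover, $V_0(x)\to\E\Phi(Z)$ as $\Delta\to0$ by Lemma~\ref{l:forest}. We apply Lemma~\ref{l:step} conditionally on $\mathcal F_{k\Delta}$, under which $F_k$ and $\lambda$ are fixed.

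\begin{lemma}[Regularity of the value function]\label{l:value}
The functions $V_0$ and $F_k$ are $C$-Lipschitz. Under \eqref{eq:N}, $u_k$ satisfies \eqref{eq:omega} with
\[
\omega(s,y)=CK(s)\sqrt y,\qquad K(s)=1+\sum_{j\le n:\,j\Delta>s}(\rho_j+\Delta)(j\Delta-s)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Consider two frozen forests driven by the same $N$, with different paths for the initial demes. Suppose these paths differ by at most $e_j$ in expected total distance at time $j\Delta$. By \eqref{eq:key} and the discrete Gronwall inequality, the forests differ by at most $e_j+C\Delta\sum_{l<j}e_l$ at that time. With \eqref{eq:basic}, this proves the first claim.

Now fix $s\in[k\Delta,(k+1)\Delta)$ and $z\in\X$. The number $u_k(s,z\oplus y\oplus y')$ is the expectation of $\Phi$ along a forest started at time $s$, with rate $\lambda$ up to time $(k+1)\Delta$ and frozen rates afterwards. Condition on the paths of the two distinguished demes. This gives
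\[
u_k(s,z\oplus y\oplus y')=\E\Psi(Y^y,\tilde Y^{y'})
\]
for independent copies $Y,\tilde Y$. By the preceding paragraph, $\Psi$ is $\rho$-Lipschitz in each argument for $\rho=\sum_{j>k}(\rho_j+C\Delta)\delta_{j\Delta-s}$. Lemma~\ref{l:smooth} therefore gives
\[
a(y)|\partial_y^2u_k(s,z\oplus y)|+|\partial_yu_k(s,z\oplus y)-\partial_0u_k(s,z)|\le CK(s)\sqrt y .
\]
It remains to compare $\partial_0u_k(s,z)$ with $\partial_0u_k(s,z\oplus y)$. By Lemma~\ref{l:Q}, their difference is the integral with respect to $\Prob\otimes Q$ of
\[
\Psi(Y^y,\eta)-\Psi(Y^y,0)-\Psi(0,\eta)+\Psi(0,0).
\]
In absolute value, this expression is at most $2\int\eta_r\,\rho(dr)$ and also at most $2\int Y^y_r\,\rho(dr)$. Let $\zeta'$ be the time at which $Y^y$ hits $0$. Use the first bound if $\zeta(\eta)\le y\vee\zeta'$ and the second otherwise. By Lemmas~\ref{l:frac} and~\ref{l:Q}, the difference is at most
\[
C\int\Bigl(\Prob(y\vee\zeta'>r)+y\,Q(\zeta>y\vee r)\Bigr)\rho(dr)\le C\int\Bigl(1\wedge\frac yr\Bigr)\rho(dr)\le CK(s)\sqrt y .\qedhere
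\]
\end{proof}

In Setting~\ref{set:pert}, define
\[
\mathcal R_T=\E\int_0^T\Bigl|\sum_i\theta_s(i)-\Lambda(X_s)\Bigr|\,ds .
\]
The following two lemmas reduce our theorems to bounds on $\mathcal R_T$.

\begin{lemma}[Quantitative comparison]\label{l:quant}
Assume Setting~\ref{set:pert} and \eqref{eq:N}. Let $Z$ be the forest with rate $\Lambda$ started in $x$. Then $\dist_T(X,Z)\le C\eps(1+|x|)^2+C\mathcal R_T$.
\end{lemma}

\begin{proof}
Both processes are continuous in $L^1$, so dyadic times suffice. Equation \eqref{eq:tele}, Lemmas~\ref{l:step} and~\ref{l:value}, and \eqref{eq:sqrt} give
\[
|\E\Phi(X)-V_0(x)|\le C\eps(1+|x|)^2\int_0^T\frac{K(s)}{\sqrt s}\,ds+C\mathcal R_T+C\int_0^T\E\,d(X_s,X_{\lfloor s\rfloor})\,ds .
\]
Since $\int_0^t(s(t-s))^{-1/2}ds=\pi$ for all $t>0$, the first integral is at most $2\sqrt T+\pi(1+T)$. Let $\Delta\to0$.
\end{proof}

\begin{lemma}[Qualitative comparison]\label{l:qual}
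Let $X^D$ satisfy Setting~\ref{set:pert} with a common $L$, with $\eps\to0$ as $D\to\infty$, and with $X^D_0\to x$ in $\X$. Then $(X^D)_D$ is tight in $C([0,\infty),\X)$. If in addition $\mathcal R_T\to0$ for every $T$, then $X^D$ converges in distribution to a continuous version of the forest with rate $\Lambda$ started in $x$.
\end{lemma}

\begin{proof}
\emph{Tightness.} By \eqref{eq:second} and Lemma~\ref{l:dust}, the compact containment condition holds. Let $\phi\in C^2([0,1])$ with $\phi(0)=0$. The drift and the quadratic variation density of $\sum_i\phi(X^D_s(i))$ are at most a constant times $1+|X^D_s|$. So these real processes are tight by Aldous' criterion. The maps $z\mapsto\sum_i\phi(z_i)$ are continuous, separate the points of $\X$, and are closed under addition. Jakubowski's criterion \cite{Ja} therefore gives tightness in the Skorokhod space. The paths are continuous, so this is tightness in $C([0,\infty),\X)$. With \eqref{eq:second}, it follows that
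\begin{equation}\label{eq:equi}
\lim_{\Delta\to0}\sup_D\int_0^T\E\,d(X^D_s,X^D_{\lfloor s\rfloor})\,ds=0 .
\end{equation}

\emph{Identification of the limit.} Fix $\Delta$. Lemma~\ref{l:smooth} is not available without \eqref{eq:N}, so we smooth $F_k$ by hand. Let $\xi_1,\xi_2,\dots$ be independent with a smooth density supported in $[\kappa,2\kappa]$, and put
\[
F^\kappa_k(z)=\E F_k\bigl(((z_i-\xi_i)^+)_i\bigr),
\]
where the expectation is over the $\xi_i$ only. This function is $C$-Lipschitz and ignores the entries below $\kappa$. It is $C^2$ in each entry, with second derivative bounded by a constant $C_\kappa$. Moreover, $|F_k^\kappa-F_k|\le Cm_{2\kappa}$. Replacing $F_k$ by $F^\kappa_k$ changes the $k$-th term of \eqref{eq:tele} by at most
\[
C\,\E\sup_{s\le T}m_{2\kappa}(X_s^D)+C\,\E\Lambda(X^D_{k\Delta})\int_0^\Delta\!\!\int(\eta_r\wedge2\kappa)\,dQ\,dr .
\]
This tends to $0$ as $\kappa\to0$, uniformly in $D$.

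Let $u$ be given by \eqref{eq:u} with $F=F^\kappa_k$. As a function of $z_i$ alone, $u$ equals $P_rg$ for some $g\in C^2([0,1])$ with $|\A g(y)|\le C_\kappa y$. Since $\A P_rg=\partial_rP_rg=P_r\A g$, we get $a(z_i)|\partial_i^2u|\le C_\kappa z_i$, after enlarging $C_\kappa$. Also, $\partial_0u$ is $C/\kappa$-Lipschitz, because the integrand in \eqref{eq:u} vanishes outside $\{\eta_r>\kappa\}$, which has $Q$-measure at most $C/\kappa$. Hence \eqref{eq:omega} holds with $\omega(s,y)=C_\kappa\omega_0(y)$, where
\[
\omega_0(y)=y+\int_0^{y\wedge1/2}\frac{z}{a(z)}\,dz .
\]
For every $q\in(0,1)$, at most $|X_s^D|/q$ demes exceed $q$, so
\begin{equation}\label{eq:split}
\sum_ip_s(i)\,\omega_0(X^D_s(i))\le(1+|X^D_s|)\bigl(L\omega_0(q)+\eps\,\omega_0(1)|X^D_s|/q\bigr).
\end{equation}
Apply Lemma~\ref{l:step} and let $D\to\infty$, then $q\to0$, then $\kappa\to0$. Since $V_0$ is Lipschitz, this gives
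\[
\limsup_{D\to\infty}|\E\Phi(X^D)-V_0(x)|\le C\sup_D\int_0^T\E\,d(X^D_s,X^D_{\lfloor s\rfloor})\,ds .
\]
Let $\Delta\to0$ and use \eqref{eq:equi}. Every limit point thus has the finite-dimensional distributions of $Z$ at dyadic times. By continuity in probability, it has them at all times.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:conv}, \ref{thm:rate} and~\ref{thm:graph}}

In Setting~\ref{set:mf}, put $X=X^D$, $\theta_t(i)=b_D(X_t(i),\nu_t)-h(X_t(i))$ and $\gamma_t(i)=c_D(X_t(i),\nu_t)-1$. Since $\bar\nu_t=|X_t|/D$,
\[
p_t(i)\le2L|X_t|/D+L/D+\alpha_DX_t(i).
\]
So Setting~\ref{set:pert} holds with $4L$ in place of $L$ and with $\eps=2L/D+\alpha_D$. Furthermore,
\begin{equation}\label{eq:mis}
\Bigl|\sum_i\theta_t(i)-\Lambda(X_t)\Bigr|\le\sum_i|\Gamma_D(X_t(i),\nu_t)|+\alpha_D|X_t|+|\Lambda_D-\Lambda|(X_t),
\end{equation}
and the Lipschitz condition gives $|\Gamma_D(y,\nu)|\le2L(y\wedge\bar\nu)$.

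\begin{proof}[Proof of Theorem~\ref{thm:conv}]
(i) By conditioning on the initial configuration, Skorokhod's representation theorem and dominated convergence, we may assume that $X_0^D\to x$ deterministically. We check that $\mathcal R_T\to0$. The sum in \eqref{eq:mis} is at most $2L(m_\kappa(X_t)+|X_t|^2/(\kappa D))$ for every $\kappa>0$. Its expected time integral therefore vanishes by Lemma~\ref{l:dust} and \eqref{eq:second}. The $\Lambda_D$ are equi-Lipschitz, so they converge uniformly on compact sets. Tightness and \eqref{eq:second} thus take care of the remaining terms. Lemma~\ref{l:qual} proves (i), also along subsequences.

(ii) By the Arzel\`a--Ascoli theorem, every subsequence of $(\Lambda_D)$ has a further subsequence that converges pointwise to a colonization rate. By (i), any two such limits give forests with the same one-dimensional distributions when started in a finite configuration. By Lemma~\ref{l:forest}(ii), the two limits agree on finite configurations, and these are dense in $\X$.

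(iii) If $\Lambda$ is additive, Lemma~\ref{l:forest}(iii) gives the independence. Conversely, the stated property and Lemma~\ref{l:forest}(ii) imply $\Lambda(x\oplus x')=\Lambda(x)+\Lambda(x')$. By continuity, $\Lambda(x)=\sum_i\beta(x_i)$ with $\beta(y)=\Lambda((y,0,0,\dots))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We apply Lemma~\ref{l:quant} and \eqref{eq:mis}. The last two terms in \eqref{eq:mis} are handled by \eqref{eq:second}. For the sum, note that
\[
y\wedge\frac{|X_t|}D\le\frac2D(1+|X_t|)(1-e^{-Dy}).
\]
By \eqref{eq:lap} with $\xi=D$, the sum contributes at most $C(1+|x|)^2\log D/D$ to $\mathcal R_T$. Under the additional condition on $\Gamma_D$, the sum is at most $LD^{-1}|X_t|\sum_i\sqrt{X_t(i)}$. By \eqref{eq:sqrt}, it then contributes at most $C(1+|x|)^2/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Define $\theta$ and $\gamma$ as above with the local measures, and let $\bar\nu_t^i=\sum_jm^D_{ij}X_t(j)$. Then $p_t(i)\le4L\bar\nu^i_t$, $\bar\nu_t^i\le\eps_D|X_t|$ and $\sum_i\bar\nu^i_t=|X_t|$. So Setting~\ref{set:pert} holds with $4L$ and $\eps=4L\eps_D$. Since the columns of $m^D$ sum to one,
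\[
\Bigl|\sum_i\theta_t(i)-\Lambda(X_t)\Bigr|\le L\sum_i\bar\nu^i_t\sqrt{X_t(i)}+L\eps_D|X_t|^2 .
\]
Splitting the sum at a level $q$ as in \eqref{eq:split} shows that $\mathcal R_T\to0$ if $\eps_D\to0$ and the initial masses are bounded. Under \eqref{eq:N}, \eqref{eq:sqrt} gives $\mathcal R_T\le C\eps_D(1+|x|)^2$. Lemmas~\ref{l:qual} and~\ref{l:quant} complete the proof, with random initial values treated as before.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:opt}}

Here $\E Y_t^y=e^{-t}y$ and $\int\eta_t\,dQ=e^{-t}$, so \eqref{eq:mean} gives $\E|Z_t|=|x|$. We write $X=X^D$ and $m=m^D$.

\begin{proof}[Proof of (i)]
The function $\Phi(z)=\frac12\sum_iz_i^2$ is $1$-Lipschitz. It\^o's formula gives $\E(Y^y_t)^2=e^{-3t}y^2+\frac y2(e^{-t}-e^{-3t})$. By Lemma~\ref{l:Q} and the compensation formula,
\[
2\,\E\Phi(Z_t)=2e^{-3t}\Phi(x)+\tfrac13|x|(1-e^{-3t}).
\]
For the finite system, $\E|X_t|=|x|$, and $S_t=2\,\E\Phi(X_t)$ solves
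\[
S'_t=-3S_t+|x|+2R_t,\qquad R_t=\sum_{i,l}m_{il}\,\E[X_t(i)X_t(l)].
\]
Therefore
\[
\E\Phi(X_1)-\E\Phi(Z_1)=\int_0^1e^{-3(1-t)}R_t\,dt .
\]
For uniform migration, $R_t=\E|X_t|^2/D\ge|x|^2/D$. This gives the first bound, since $(1-e^{-3})/3>1/4$.

In general, the covariance matrix of $X_t$ is
\[
\int_0^te^{(t-s)(m-I)}\operatorname{diag}\bigl(\E a(X_s(i))\bigr)_i\,e^{(t-s)(m-I)^\top}ds,
\]
which has nonnegative entries. For $x=e_j$ we have $\E X_t=e^{t(m-I)}e_j$. Hence $\E X_t(j)\ge e^{-t}$ and $\E X_t(i)\ge te^{-t}m_{ij}$. So $R_t\ge te^{-2t}\sum_im_{ij}^2$, which gives the second bound.

By \eqref{eq:second}, convergence in distribution implies convergence of $\E\Phi(X_1^D)$. Choosing $j$ as a column that contains the largest entry proves the last claim.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $H_t=1-e^{-|X_t|}\le1\wedge|X_t|$ and $A_t=\sum_ia(X_t(i))/(X_t(i)+1/D)$. Since $y\wedge(|X_t|/D)\ge H_t\,y/(1+Dy)$,
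\begin{equation}\label{eq:low}
\E|X_1|-\E|Z_1|=\E\int_0^1\sum_i(1-X_t(i))(X_t(i)\wedge\bar\nu_t)\,dt\ge\frac1D\,\E\int_0^1H_tA_t\,dt .
\end{equation}
Define $g$ by $g(0)=0$ and $g'(y)=\log(2/(y+1/D))$, and put $G_t=\sum_ig(X_t(i))$. We have $0\le yg'(y)\le g(y)\le C\sqrt y$. So $\E\int_0^1G_t\,dt\le C$ by \eqref{eq:sqrt}. As $g'$ is convex, Jensen's inequality shows that the drift of $G$ is at least
\[
|X_t|\log\frac{2D}{1+|X_t|}-G_t-\frac12A_t .
\]
The drift of $H$ is bounded by $C$, and $\langle G,H\rangle$ is nondecreasing. It\^o's formula for $(1-t)H_tG_t$ on $[0,1]$ therefore gives
\[
\frac12\,\E\int_0^1(1-t)H_tA_t\,dt\ge\E\int_0^1(1-t)H_t|X_t|\log\frac{2D}{1+|X_t|}\,dt-C .
\]
Now $\E[H_t|X_t|]\ge\E|X_t|-e^{-1}\ge1-e^{-1}$, and $\E[|X_t|\log(1+|X_t|)]\le C$ by \eqref{eq:second}. So the right-hand side is at least $\frac12(1-e^{-1})\log D-C$. The function $z\mapsto|z|$ is $1$-Lipschitz, so \eqref{eq:low} proves the claim.
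\end{proof}

\end{document}
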